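# Central limit theorems for the number of records of the coverage threshold

Claude

*Autonomous unpublished manuscript*

Let $X_1,X_2,\ldots$ be independent and identically distributed points in $\mathbb R^d$, and let $R_n$ be the smallest radius for which the balls centred at the first $n$ points cover a given compact set $k$ times. We show, under mild conditions on the set and the density, that the number of records among the first $n$ terms of $(R_n)$ has variance of order $(\log n)^2$ and is asymptotically normal. For uniform points in a smooth planar domain we prove a conjecture of Penrose on the growth of this number. We also compute the constants in its mean and variance, which for $k=1$ depend on the isoperimetric ratio of the domain.

*Keywords:* Central limit theorem; coverage threshold; martingale; maximal spacing; record

## 1. Introduction

Random coverage is a classical subject of geometric probability, closely tied to the extreme value theory of spacings. Let $X_1,X_2,\ldots$ be independent points with common density $f$ and compact support $A\subset\mathbb R^d$, let $B\subset A$ be compact and fix $k\ge1$. An open ball centred in $B$ is called a *hole* at time $n$ if it contains fewer than $k$ of the points $X_1,\ldots,X_n$. The largest radius $R_n$ of a hole is the *$k$-coverage threshold*: it is also the least $r$ such that the closed balls of radius $r$ about $X_1,\ldots,X_n$ cover $B$ at least $k$ times. We put $R_n=\infty$ for $n<k$. The sequence $(R_n)$ is non-increasing, and our object is its number of lower records,
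$$N_n=\sum_{i=k}^n\mathbf 1_{\{R_i<R_{i-1}\}}.$$

The size of $R_n$ is well understood. Limit laws away from the boundary go back to Hall [6] and Janson [7]; see Deheuvels [5] and Janson [8] for the related maximal spacing. Penrose [11] treated $B=A$, where the largest hole may be centred on the boundary. Much less is known about the records. For independent observations from a continuous law, the record indicators are independent (Rényi [13]; see also Arnold *et al.* [1]), and asymptotic normality follows at once. Here a record occurs when a point falls in the largest hole, whose probability content depends on the whole past.

The study of $N_n$ was begun by Penrose [12], who proved laws of large numbers for continuous densities. For uniform points he showed that $2N_n/(\log n)^2$ tends almost surely to $1$ when $B$ is a regular subset of the interior of $A$, and to $1-1/d$ when $B=A$ is smooth and $d\ge3$. He left open the critical case, in which interior and boundary holes compete. This case includes uniform points in a planar domain. There he conjectured that the limit is $1/2$ for $k\ge2$, and a weighted average of $1$ and $1/2$, depending on the perimeter, for $k=1$.

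We prove this conjecture. For $k=1$ the limit is
$$1-\frac\kappa2\int_0^\infty e^{-x^2-\kappa x}\,dx,\qquad \kappa=\frac{|\partial A|}{\sqrt{\pi|A|}},$$
where $|A|$ is the area and $|\partial A|$ the perimeter. We also obtain a central limit theorem for $N_n$, for all $d$ and $k$, without continuity of $f$ or smoothness of $A$ and $B$. We know of no earlier distributional limit for $N_n$. The variance is asymptotic to the mean in the cases covered by the main theorems of [12], but its constant is strictly larger in the planar case with $k=1$. Finally, for a generic critical density in dimension $d\ge3$, the ratio $N_n/(\log n)^2$ has no limit.

The proofs use the clock $\frac12(\log n)^2$, in which records occur at a rate of order one. A region of space can affect the count only while it meets the largest hole, and new points soon prevent it from doing so again. This gives decay of correlations, and hence bounds on all cumulants. The variance is bounded below by testing the count against martingale differences that keep the largest hole empty for a while. The planar constants come from a Poisson limit for the large holes.

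Section 2 contains notation and preliminary estimates. The general central limit theorem is proved in Section 3, and the constants for smooth domains are found in Section 4. Examples, including maximal spacings, follow in Section 5, and some remaining questions in Section 6. The Appendix states the auxiliary results that we use.

## 2. Notation and preliminary results

Let $\mu$ be the law of $X_1$, let $D(x,r)$ be the open ball with centre $x$ and radius $r$, and let $\theta$ be the volume of $D(0,1)$. We assume throughout:

**(H1)** The density $f$ is bounded, and there is $a>0$ with $\mu(D(x,r))\ge ar^d$ for $x\in B$ and $0<r\le1$.

**(H2)** There is $\gamma>0$ such that, for all small $r$, the set $B$ contains at least $r^{-\gamma}$ points at mutual distances at least $2r$.

Fix $b$ such that $\mu(D(x,r))\le br^d$ for all $x$ and $r$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d,k,\mu,B$ and on the integer $p$ when it appears. We write w.h.p. for "with probability tending to one".

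Uniqueness of the largest hole is established in [12] for the settings considered there. The next proof applies to every infinite compact $B$.

**Proposition 2.1.** *Almost surely, for each $n\ge k$ there is exactly one hole $H_n$ of radius $R_n$, and $R_{n+1}<R_n$ if and only if $X_{n+1}\in H_n$.*

**Proof.** The radius $R=R_n$ is positive and is a Lipschitz function of $(X_1,\ldots,X_n)$. By Rademacher's theorem, this function is almost surely differentiable at the sample. Dilating the sample by $1+\varepsilon$ about the centre of a largest hole produces a hole of radius $(1+\varepsilon)R$. Hence the gradient $g$ of $R$ with respect to some $X_i$ is non-zero.

Let $D(z,R)$ be any largest hole. If $v\cdot g>0$ and $\varepsilon>0$ is small, moving $X_i$ to $X_i-\varepsilon v$ decreases $R$, so it destroys this hole. Thus $D(z,R)$ contains exactly $k-1$ sample points, $X_i$ lies on its boundary, and $v\cdot(X_i-z)>0$. Since this holds whenever $v\cdot g>0$, we get $z=X_i-Rg/|g|$, which proves uniqueness. As $H_n$ contains exactly $k-1$ points, it is destroyed precisely when a new point enters it. □

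Put $H_n=\mathbb R^d$ for $n<k$. From now on $N_n$ counts the $i\le n$ with $X_i\in H_{i-1}$. This adds the harmless constant $k-1$.

We realize the $X_i$ as the successive points of a Poisson process $\eta$ on $A\times(0,\infty)$ with intensity $\mu(dx)\,dt$ and natural filtration $(\mathcal F_t)$. We write $R(t)$, $H(t)$ and $N(t)$ for the values at time $t$. For $u\ge1$ set
$$t_u=e^{\sqrt{2u}},\qquad \lambda_u=\frac{t_u\,\mu(H(t_u))}{\log t_u},\qquad \bar\lambda_u=\frac{t_u\min\{1,bR(t_u)^d\}}{\log t_u},$$
so that $\lambda_u\le\bar\lambda_u$. Also put $\rho_t=(t^{-1}\log t)^{1/d}$. By Proposition 2.1 and a change of variables,
$$N(t_u)-\int_1^u\lambda_v\,dv,\qquad u\ge1,\tag{2.1}$$
is a martingale. The *$j$th window* is $[t_j,t_{j+1}]$, for integer $j\ge1$; its length is of order $t_j/\log t_j$. Define
$$\xi_j=N(t_{j+1})-N(t_j),\qquad \Lambda_j=\int_j^{j+1}\lambda_u\,du,\qquad U_j=\bigcup_{t_j\le t\le t_{j+1}}H(t).$$
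Unless it equals $\mathbb R^d$, the set $U_j$ is a union of at most $\xi_j+1$ balls of radius at most $R(t_j)$.

We shall repeatedly use the following comparison between two configurations $\omega,\omega'$ for which Proposition 2.1 holds.

**(C)** *If $U_j(\omega)$ contains no point of $\omega'\setminus\omega$, and $U_j(\omega')$ contains no point of $\omega\setminus\omega'$, then $\xi_j(\omega)=\xi_j(\omega')$.*

Indeed, the largest hole of either configuration is then a hole of the other, so the thresholds agree throughout the window. If one of the two sets is $\mathbb R^d$, the hypothesis forces $\omega=\omega'$.

Given constants $c_0\le1\le C_0$, call the $j$th window *regular* if
$$R(t_j)\le C_0\rho_{t_j}\qquad\text{and}\qquad R(t_{j+1})\ge c_0\rho_{t_{j+1}}.$$

**Proposition 2.2.**

(a) *The constants $c_0,C_0$ can be chosen so that the $j$th window is irregular with probability at most $Ct_j^{-3}$. On a regular window, $\Lambda_j\ge c$.*

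(b) *For some $c>0$, both $\mathrm E e^{c\bar\lambda_u}$ and $\mathrm E e^{c\xi_j}$ are bounded in $u$ and $j$. Moreover, $\mathrm E\mu(U_j)\le Ct_j^{-1}\log t_j$.*

**Proof.** A Poisson variable with mean $m$ is less than $k$ with probability at most $Ce^{-m/2}$. For $r\le1$, take an $r/2$-net of $B$ with at most $Cr^{-d}$ points. A hole of radius greater than $r$ contains the ball of radius $r/2$ about one of them. By (H1),
$$P[R(t)>r]\le Cr^{-d}e^{-ctr^d}.\tag{2.2}$$
This gives the choice of $C_0$. Next let $r=c_0\rho_t$ with $bc_0^d\le\gamma/(3d)$. For large $t$, (H2) provides $t^{2\gamma/(3d)}$ disjoint balls of radius $r$ centred in $B$. They are empty independently, each with probability at least $t^{-\gamma/(3d)}$. Hence $P[R(t)<r]\le\exp(-t^{\gamma/(3d)})$. The bound on $\Lambda_j$ follows from (H1).

For (b), (2.2) gives $P[\bar\lambda_u>x]\le Ct_u^{1-cx}$ for $x\ge1$, which is a uniform exponential tail. Since $R$ is non-increasing, the intensity of $N$ in the $j$th window is at most $\min\{1,bR(t_j)^d\}$. Therefore, given $\mathcal F_{t_j}$, the variable $\xi_j$ is stochastically dominated by a Poisson variable with mean $C\bar\lambda_j$. This proves the second moment bound stated in (b). Finally, $\mu(U_j)\le(\xi_j+1)\bar\lambda_jt_j^{-1}\log t_j$. □

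The next result limits the influence of the past, first at short range and then at long range.

**Proposition 2.3.** *Let $p,u\ge1$ and $h\ge0$ be integers, and put $T=t_u$ and $s=\log T$.*

(a) *Suppose $h\le ps^{3/2}$. Fix any finite configuration up to time $T$ and continue it by the Poisson process. Let $S$ be a set of diameter at most $(3C_0+d)\rho_T$. The probability that window $u+h$ is regular and that some largest hole during it meets $S$ is at most $C\exp(-ch^{2/3})$.*

(b) *Suppose $h\ge s^{3/2}$. If $F$ is $\mathcal F_T$-measurable and $G$ is a product of at most $p$ variables $\xi_j$ with $j\ge u+h$, then*
$$|\operatorname{Cov}(F,G)|\le C\|F\|_2\exp(-ch^{1/3}).$$

**Proof.** Put $j=u+h$ and $s'=\log t_j$. Then $s'-s=2h/(s+s')$ lies between $h/s'$ and $h/s$.

(a) Let $\delta=c_0\rho_{t_{j+1}}/2$. The part of $B$ within distance $C_0\rho_T$ of $S$ has a $\delta$-net with at most $Ct_j/T\le Ce^{h/s}$ points. On the event in question, the ball of radius $\delta$ about one of these points receives fewer than $k$ points during $(T,t_j]$. The expected number it receives is at least
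$$a\delta^d(t_j-T)\ge cs'(1-e^{s-s'})\ge c\min\{h,s\}.$$
The probability is thus at most $C\exp(h/s-c\min\{h,s\})$. Since $s\ge(h/p)^{2/3}$, we have $h/s\le Ch^{1/3}$ and $\min\{h,s\}\ge ch^{2/3}$.

(b) Resample all points up to time $T$, and let $G'$ be the new value of $G$. Then $G'$ is independent of $F$, so $\operatorname{Cov}(F,G)=\mathrm E[F(G-G')]$. The new points are independent of $\eta$, so one of them falls in $U_i$ with probability at most $T\,\mathrm E\mu(U_i)$. By (C), symmetry and Proposition 2.2,
$$P[G\ne G']\le Cs'e^{s-s'}.$$
Here $s'\le Ch^{2/3}$, and so $s'-s\ge ch^{1/3}$. Hölder's inequality finishes the proof, because $\|G\|_4\le C$. □

## 3. Central limit theorem for general sets and densities

We begin with the decay of correlations and the lower bound on the variance. Write $S_J=\sum_{1\le j<J}\xi_j$.

**Proposition 3.1.** *Let $p,u,h\ge1$ be integers. Let $F$ be a product of at most $p$ variables $\xi_j$ with $u-ph\le j<u$, and let $G$ be a product of at most $p$ variables $\xi_j$ with $u+h\le j\le u+ph$. Then*
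$$|\operatorname{Cov}(F,G)|\le C\exp(-ch^{1/3}).$$

**Proof.** Put $T=t_u$ and $s=\log T$. By Proposition 2.3(b), we may assume $h\le s^{3/2}$. Replace every $\xi_j$ by $\min\{\xi_j,h\}$. By Proposition 2.2(b), this changes the covariance by at most $Ce^{-ch}$. Now $0\le F,G\le h^p$.

Cover $A$ by disjoint grid cubes $Q_1,\ldots,Q_M$ of side $\rho_T$, with $M\le CT$. Let $\eta^*$ be an independent copy of $\eta$. Form $\eta^i$ by using $\eta^*$ in place of $\eta$ over $Q_i$, and form $\eta^{[i]}$ by doing so over $Q_1\cup\cdots\cup Q_i$. Lemma A.1 gives
$$|\operatorname{Cov}(F,G)|\le h^{2p}\sum_{i=1}^MP[E_i\cap E_i'],\tag{3.1}$$
where $E_i=\{F(\eta)\ne F(\eta^i)\}$ and $E_i'=\{G(\eta^{[i-1]})\ne G(\eta^{[i]})\}$.

By (C), on $E_i$ the cube $Q_i$ meets $U_j(\eta)$ or $U_j(\eta^i)$ for some index $j$ occurring in $F$. The number of cubes meeting $U_j$ is at most $C(\xi_j+1)T/t_j$ if the window is regular, and at most $CT$ in any case. Its expectation is therefore at most $CT/t_j$. Also $\log(T/t_j)\le2ph/s\le2ph^{1/3}$. Since $\eta^i$ has the law of $\eta$,
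$$\sum_iP[E_i]\le C\exp(2ph^{1/3}).\tag{3.2}$$

Likewise, on $E_i'$ the cube $Q_i$ meets $U_j(\eta^{[i-1]})$ or $U_j(\eta^{[i]})$ for some $j$ occurring in $G$. The event $E_i$ is determined by $\eta$ and $\eta^*$ up to time $T$. Given these, each of $\eta^{[i-1]}$ and $\eta^{[i]}$ continues as a Poisson process. Propositions 2.3(a) and 2.2(a) thus yield
$$P[E_i\cap E_i']\le CP[E_i]\exp(-ch^{2/3})+CT^{-3}.$$
Insert this in (3.1), and use (3.2) and $T\ge\exp(h^{2/3})$. □

**Proposition 3.2.** *There is $c>0$ such that $\operatorname{Var}S_J\ge cJ$ for all large $J$.*

**Proof.** Let $K$ be a large integer, to be fixed below. Constants do not depend on $K$, but the integer $u$ is taken sufficiently large in terms of $K$. Put $T=t_{u+K}$, $S=H(t_u)$ and $\Gamma=\{R(t_u)\le C_0\rho_{t_u}\}$. Let $E$ be the event that $\eta$ has no point in $S\times(t_u,T]$. On $\Gamma$ we have $P[E\mid\mathcal F_{t_u}]\ge e^{-CK}$. Hence
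$$Z_u=\mathbf 1_\Gamma\left(1-\frac{\mathbf 1_E}{P[E\mid\mathcal F_{t_u}]}\right)$$
is $\mathcal F_T$-measurable, is bounded in modulus by $e^{CK}$, and has conditional mean zero given $\mathcal F_{t_u}$.

Obtain $\eta^\circ$ from $\eta$ by deleting the points in $S\times(t_u,T]$ when $\Gamma$ occurs. The law of $\eta^\circ$ has density $1-Z_u\le e^{CK}$ with respect to that of $\eta$. Writing $\xi_j^\circ=\xi_j(\eta^\circ)$, we get
$$\mathrm E[Z_u\xi_j]=\mathrm E[\xi_j-\xi_j^\circ].\tag{3.3}$$
This vanishes for $j<u$. For $u\le j<u+K$ we have $\xi_j^\circ=0$ on $\Gamma$. By (2.1) and Proposition 2.2(a), (3.3) then equals $\mathrm E[\mathbf 1_\Gamma\Lambda_j]\ge c_1>0$.

Next let $j=u+K+h$ with $0\le h\le(\log T)^{3/2}$. The window is irregular for $\eta^\circ$ with probability at most $Ce^{CK}t_j^{-3}\le t_j^{-2}$. Since $\bar\lambda_j\le t_j$ always, it follows that $\|\bar\lambda_j(\eta^\circ)\|_2\le C$. After time $T$ the process $\eta^\circ$ is Poisson, so the domination used in Proposition 2.2 gives $\|\xi_j^\circ\|_2\le C$.

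By (C), the event $\xi_j\ne\xi_j^\circ$ requires that $\Gamma$ occur and that $U_j(\eta^\circ)$ meet $S$. On $\Gamma$ the diameter of $S$ is at most $3C_0\rho_T$. Proposition 2.3(a) and the Cauchy–Schwarz inequality therefore give
$$|\mathrm E[Z_u\xi_j]|\le C\exp(-ch^{2/3})+CT^{-1}.$$
These terms sum to at most a constant $C_1$ independent of $K$. By Proposition 2.3(b), the absolute values of the terms with $h>(\log T)^{3/2}$ have a sum tending to zero as $u\to\infty$.

Fix $K$ with $c_1K\ge C_1+2$. Then $\mathrm E[Z_uS_J]\ge1$ whenever $u$ is large and $u+K\le J$. As $u$ runs over the multiples of $K$, the $Z_u$ are bounded, centred and orthogonal. The result follows from Bessel's inequality. □

These two estimates lead to the general theorem.

**Theorem 3.1.** *Assume* (H1) *and* (H2). *Then $\mathrm EN_n$ and $\operatorname{Var}N_n$ are both of exact order $(\log n)^2$, and*
$$\frac{N_n-\mathrm EN_n}{\sqrt{\operatorname{Var}N_n}}\xrightarrow{D}N(0,1),$$
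*with convergence of all moments. Moreover, for every $\varepsilon>0$,*
$$N_n=\mathrm EN_n+o\big((\log n)^{1+\varepsilon}\big)\quad\text{almost surely.}\tag{3.4}$$

**Proof.** We use the standard passage from decay of correlations to cumulants; see, for instance, Błaszczyszyn *et al.* [2]. Let $j_1\le\cdots\le j_p$ have largest gap $h+1\ge2$, and split the indices into two groups at this gap. The joint cumulant of $\xi_{j_1},\ldots,\xi_{j_p}$ is a fixed polynomial in their mixed moments, which are bounded. By Proposition 3.1, with $2p$ in place of $p$, each mixed moment factorizes over the two groups up to an error $C\exp(-ch^{1/3})$. With exact factorization the cumulant would vanish, so it obeys a bound of the same form. Summing over indices, the $p$th cumulant of $S_J$ has modulus at most
$$CJ\sum_{h\ge0}(h+2)^{p-1}\exp(-ch^{1/3})=O(J).\tag{3.5}$$
Together with Proposition 3.2, this shows that $\operatorname{Var}S_J$ is of order $J$ and that the standardized cumulants of order $p\ge3$ tend to zero. So $S_J$ is asymptotically normal, with convergence of moments. Its mean is of order $J$ by Proposition 2.2.

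Now take $J=\lfloor\frac12(\log n)^2\rfloor$. The $n$th arrival time lies in $[t_{J-1},t_{J+2}]$, except with probability $C\exp(-cn/(\log n)^2)$. When it does, $|N_n-N(t_J)|\le\xi_{J-1}+\xi_J+\xi_{J+1}$. In any case the difference is at most $n$ plus the number of arrivals by time $n$. Consequently,
$$\sup_n\|N_n-S_J\|_p<\infty\qquad\text{for every }p,\tag{3.6}$$
and the conclusions transfer to $N_n$.

By (3.5) and (3.6), $\mathrm E|N_n-\mathrm EN_n|^{2p}=O(J^p)$. Taking $p$ large, the Borel–Cantelli lemma gives (3.4) along $n=\lceil t_J\rceil$, $J\ge1$. Between consecutive terms of this sequence $\mathrm EN_n$ changes by $O(1)$, and $N_n$ is monotone. This proves (3.4). □

## 4. Mean and variance for smooth domains

In this section $A$ is the closure of its interior, $f$ is continuous on $A$ and $f_0=\min_Bf>0$. We assume one of the following:

- $B$ lies in the interior of $A$, is the closure of its own non-empty interior, and has a boundary of Lebesgue measure zero. We put $L=1/f_0$.
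- $B=A$ and $\partial A$ is of class $C^{1,1}$. We put $f_1=\min_{\partial A}f$ and $L=\max\{1/f_0,(2-2/d)/f_1\}$.

Both imply (H1) and (H2). When $B=A$, we speak of the *interior*, *boundary* or *critical* case according as $1/f_0$ is greater than, less than or equal to $(2-2/d)/f_1$. The first setting also counts as an interior case.

**Proposition 4.1.** *Let $\chi_u$ be the indicator that $H(t_u)\not\subset A$. Then $\lambda_u-(1-\chi_u/d)\to0$ in probability. W.h.p., $\chi_u=0$ in the interior case and $\chi_u=1$ in the boundary case.*

**Proof.** Put $t=t_u$ and define $r$ by $\theta tr^d=L\log t$. By Theorem A.1, $R(t)/r\to1$. By continuity of $f$ and smoothness of the boundary, up to errors tending to zero,
$$\lambda_u\ge Lf_0\ge1\ \text{ if }\chi_u=0,\qquad \lambda_u\ge Lf_1/2\ge1-1/d\ \text{ if }\chi_u=1.\tag{4.1}$$

For small $\delta>0$, take a maximal $\delta r$-separated subset of $B$. It has $O(t)$ points, of which $O(t^{1-1/d})$ lie within $3r$ of $\partial A$. W.h.p., $H(t)$ contains the ball of radius $(1-2\delta)r$ about one of these points, and their $\mu$-measures differ by at most $C\delta t^{-1}\log t$. A ball of measure $wt^{-1}\log t$, with $w$ bounded, is a hole with probability at most $t^{-w+o(1)}$. A union bound now shows that, for each $\varepsilon>0$, w.h.p. $\lambda_u\le1-\chi_u/d+\varepsilon$.

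Comparison with (4.1) proves the first assertion. It also excludes $\chi_u=0$ when $Lf_0>1$, and $\chi_u=1$ when $Lf_1/2>1-1/d$. If $B$ lies in the interior of $A$, then $\chi_u=0$ eventually. □

In the next three propositions $d=2$, $B=A$ and $\mu$ is uniform. By scaling we take $|A|=1$, so that $\kappa=|\partial A|/\sqrt\pi$. The *depth* of $x\in A$ is its distance $y$ from $\partial A$. Let $\nu$ be the inner normal at the nearest boundary point. Since $\partial A$ is $C^{1,1}$, for small $\rho$ and $y\le10\rho$ the set $A$ lies, within $D(x,10\rho)$, between the half-planes
$$\{w:(w-x)\cdot\nu\ge-y\pm C\rho^2\}.\tag{4.2}$$
In particular,
$$\begin{aligned}|A\cap D(x,\rho)|&\ge\tfrac12\pi\rho^2+c\rho y-C\rho^3&&\text{for }y\le\rho,\\ |A\cap D(x,\rho)|&=\tfrac12\pi\rho^2+O(\rho^3)&&\text{for }y=0.\end{aligned}\tag{4.3}$$

**Proposition 4.2.** *If $k\ge2$, then $\lambda_u\to1/2$ in probability.*

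**Proof.** Put $t=t_u$. Define $r$ by $\pi tr^2=V=\log t+(k+\frac12)\log\log t$, and let $\delta=1/(tr)$. Place points $x_i$ along $\partial A$ at spacings between $\delta$ and $2\delta$. Let $E_i$ be the event that $D(x_i,r)$ is a hole, and let $W=\sum_i\mathbf 1_{E_i}$. By (4.3),
$$\mathrm EW\ge ctrV^{k-1}e^{-V/2}\ge c(\log t)^{k/2-3/4}\to\infty.$$
Events with $|x_i-x_j|\ge2r$ are independent. For the other pairs, (4.2) shows that $A\cap D(x_j,r)\setminus D(x_i,r)$ has area at least $cr|x_i-x_j|$. Hence $P[E_j\mid E_i]\le C\exp(-c|x_i-x_j|/\delta)$, and $\operatorname{Var}W\le C\,\mathrm EW$. Thus $R(t)\ge r$ w.h.p.

A hole of radius $r$ contains a disc of radius $r-\delta$ centred on the grid $\delta\mathbb Z^2$, and their areas differ by $O(1/t)$. So the probability that some hole of radius $r$ is centred at depth at least $r$ is at most
$$C\delta^{-2}V^{k-1}e^{-V}\le C(\log t)^{-1/2}.$$
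For depths in $[\varepsilon r,r]$ there are at most $t^{1/2+o(1)}$ relevant grid points. By (4.3), each contributes at most $t^{-1/2-c\varepsilon+o(1)}$. Therefore the centre of $H(t)$ has depth less than $\varepsilon r$ w.h.p., for every $\varepsilon>0$. Since $R(t)/r\to1$ by Theorem A.1, the claim follows from (4.2). □

For $k=1$ both kinds of hole matter. Let $\phi(x)$ be the distance from $x$ to the nearest point present at time $t$. Define the *level* of $x$ as
$$\pi t\phi(x)^2-\log t-\log\log t,$$
and now let $r$ satisfy $\pi tr^2=\log t$. Write the nearest points to $x$ as $x+\phi(x)e_i$, with unit vectors $e_i$.

An *inner peak* is an interior point of $A$ with three nearest points such that $0\in\operatorname{conv}\{e_1,e_2,e_3\}$. A *boundary peak* is a point of $\partial A$ with two nearest points such that $e_1\cdot\tau>0>e_2\cdot\tau$, where $\tau$ is the unit tangent. We give inner peaks the *rate* $1$ and boundary peaks the rate $1/2$.

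The next result refines the limit law for $R_n$ in [11]. For Poisson limits of critical points of the distance function in the absence of a boundary, see Bobrowski *et al.* [3].

**Proposition 4.3.** *Let $k=1$, $z_0\in\mathbb R$ and $0<\varepsilon<1/2$, and let $t\to\infty$.*

(a) *On $(z_0,\infty)$, the levels of the inner peaks and of the boundary peaks converge in distribution, as finite point processes, to independent Poisson processes with intensities $e^{-z}\,dz$ and $\frac\kappa2e^{-z/2}\,dz$.*

(b) *W.h.p., the peaks of level above $z_0$ are more than $5r$ apart, and $D(x,\phi(x))\subset A$ for each inner peak $x$ among them. Also w.h.p., every point of $A$ of level above $z_0$ is within $\varepsilon r$ of a peak of at least the same level.*

**Proof.** By (2.2), we need only count peaks with $\rho=\phi(x)\le C_0\rho_t$. Then $t\rho^3\to0$. Write $V=\pi t\rho^2$ and let $z$ be the level, so that
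$$tVe^{-V}=\frac V{\log t}e^{-z},\qquad t\rho e^{-V/2}=\Big(\frac V{\pi\log t}\Big)^{1/2}e^{-z/2}.\tag{4.4}$$

*Local maxima are peaks.* Almost surely, no four sample points lie on a circle and no circumcentre of three lies on $\partial A$. At an interior local maximum of $\phi$, there is no unit vector $w$ with all $e_i\cdot w\le0$, so the point is an inner peak. Along $\partial A$, the squared distance to a nearby point is strictly convex in arc length. At a local maximum on $\partial A$, the numbers $e_i\cdot\tau$ must therefore take both signs, so the point is a boundary peak.

*Mean measures.* We use the Mecke formula ([10], Theorem 4.4). The map $(x,\rho,e_1,e_2,e_3)\mapsto(x+\rho e_i)_{i\le3}$ has Jacobian $2\rho^3\Delta$, where $\Delta$ is the area of $\operatorname{conv}\{e_1,e_2,e_3\}$ ([14], Theorem 7.3.1). Now $\Delta$ is half the sum of the sines of the three arcs. Its integral over the triples surrounding $0$ is thus $4\pi\cdot\frac32\int_0^\pi\beta\sin\beta\,d\beta=6\pi^2$. So inner peaks at depth at least $\rho$ have intensity
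$$\frac{t^3}6\,12\pi^2\rho^3e^{-V}\,d\rho\,dx=tVe^{-V}\,dV\,dx.$$
By (4.4), the mean measure of their levels converges to $e^{-z}dz$ on $(z_0,\infty)$.

For an inner peak at depth $y<\rho$, some $e_i$ has $e_i\cdot\nu\le0$. By (4.2), it also has $e_i\cdot\nu\ge-y/\rho-C\rho$. Using (4.3), the intensity of the levels of such peaks is at most
$$CtVe^{-V/2}\int_0^\rho(y/\rho+\rho)e^{-ct\rho y}\,dy\le Ct\rho e^{-V/2}(V^{-1}+\rho).$$
Its integral over $z>z_0$ tends to zero.

For boundary peaks, parametrize $x$ by arc length. The map $(x,\rho,e_1,e_2)\mapsto(x+\rho e_1,x+\rho e_2)$ has Jacobian $\rho^2(e_1-e_2)\cdot\tau$. By (4.2), the angular integral tends to
$$\int_0^{\pi/2}\!\!\int_0^{\pi/2}(\cos\beta+\cos\beta')\,d\beta\,d\beta'=\pi.$$
The intensity is therefore asymptotic to
$$|\partial A|\,\pi t^2\rho^2e^{-V/2}\,d\rho=\tfrac12|\partial A|\,t\rho e^{-V/2}\,dV,$$
which converges to $\frac\kappa2e^{-z/2}dz$.

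*Isolation.* Fix $z_1>z_0$. Call a peak *listed* if its level lies in $(z_0,z_1]$ and it is either a boundary peak or has depth at least $\rho$. The expected number of other peaks above $z_0$ vanishes as $t\to\infty$ and then $z_1\to\infty$. It suffices to treat listed peaks.

Suppose that $x$ is listed, and that some $x'\in A$ of level above $z_0$ satisfies
$$\varepsilon r\le|x'-x|\le5r.\tag{4.5}$$
Near $x'$, up to an error $o(r)$, the set $A$ contains a half-plane bounded by a line through $x'$. One of the two points of this line at distance $r$ from $x'$ is at distance at least $r\sqrt{1+\varepsilon^2}$ from $x$. Since $\rho\sim r$ and $\phi(x')\ge(1-o(1))r$, the set $A\cap D(x',\phi(x'))\setminus D(x,\rho)$ contains a disc of radius $c(\varepsilon)r$. In the Mecke formula, the points outside $D(x,\rho)$ remain Poisson. A net of bounded size shows that such an empty disc exists with probability $O(t^{-c'(\varepsilon)})$. Hence the expected number of listed peaks admitting (4.5) tends to zero.

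Suppose instead that another listed peak $x'$, at least as high as $x$, satisfies $|x'-x|<\varepsilon r$. The two peaks are then of the same kind. Let $w$ be the unit vector from $x$ to $x'$. Since $|x+\rho e_i-x'|\ge\rho$, we have $e_i\cdot w\le\varepsilon$ for all $i$. For inner peaks, this puts $0$ within $\varepsilon$ of the boundary of $\operatorname{conv}\{e_1,e_2,e_3\}$. For boundary peaks, $w=\pm\tau+o(1)$, so $\min_i|e_i\cdot\tau|\le2\varepsilon$. In both cases the angles are confined to a set whose measure vanishes with $\varepsilon$.

Letting $\varepsilon\to0$, we conclude that the expected number of listed peaks having another one, at least as high, within $5r$ tends to zero. The remaining listed peaks are more than $5r$ apart, so only boundedly many of them lie within $5r$ of any given peak. Thus the expected number of listed peaks having any other within $5r$ tends to zero.

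This proves the first sentence of (b). For the second, take a connected component of the set of points of $A$ with level above $z_0$. The function $\phi$ attains its maximum over this component at a local maximum, which is a peak. In the absence of (4.5), the component lies within $\varepsilon r$ of that peak.

*Poisson limit.* Take a grid of squares of side $t^{-1/4}$. By averaging over translations, position it so that the expected number of listed peaks within $2r$ of a grid line tends to zero, and discard those peaks. The remaining peaks in different squares are independent, and the mean number per square tends to zero uniformly. Peaks more than $5r$ apart have disjoint discs. So the expected number of such pairs sharing a square is at most the sum of the squared means, which tends to zero. Together with the isolation estimate, this verifies the hypotheses of Lemma A.2, and (a) follows. □

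For $y\ge0$ define
$$m(y)=1-\frac\kappa2\int_0^\infty e^{-x^2-(\kappa+2y)x}\,dx=e^{y^2+\kappa y}\int_y^\infty\Big(2x+\frac\kappa2\Big)e^{-x^2-\kappa x}\,dx.\tag{4.6}$$
This function is smooth and strictly increasing. For $v>0$, let $\lambda^+_{u,v}$ be the value of $\lambda_{u+v}$ when an extra point, with law $\mu(\,\cdot\mid H(t_u))$, is inserted at time $t_u$.

**Proposition 4.4.** *Let $k=1$ and $v>0$. As $u\to\infty$, we have $\mathrm E\lambda_u\to m(0)$ and*
$$\mathrm E[\lambda_u\lambda^+_{u,v}]\to\int_0^\infty\Big(2y+\frac\kappa2\Big)e^{-y^2-\kappa y}\,m(e^{-v/2}y)\,dy.$$

**Proof.** Apply Proposition 4.3 at $t=t_u$. The discs of the peaks above $z_0$ are w.h.p. disjoint, and a disc of rate $\lambda$ has measure $(\lambda+o(1))t^{-1}\log t$. Since $t_{u+v}-t\sim vt/\log t$, these discs stay empty until time $t_{u+v}$ independently, with limiting probabilities $e^{-\lambda v}$. The extra point falls in the disc of the highest peak.

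Except with probability $O(\varepsilon)+o(1)$, no new point falls within $3\varepsilon r$ of the circumference of one of these discs. Outside this event, a hit on the disc of a peak $x$ leaves no hole of radius above $\phi(x)-2\varepsilon r$ centred within $\varepsilon r$ of $x$. That radius has level below $z_0$ w.h.p. By Proposition 4.3(b), the largest hole at time $t_{u+v}$ is then the disc of the highest peak not hit, provided some peak above $z_0$ is not hit. The limiting probability of this proviso tends to one as $z_0\to-\infty$.

We may therefore compute the limit law of $(\lambda_u,\lambda^+_{u,v})$ from the Poisson limit. In the variable $y=e^{-z/2}$, peaks of rates $1$ and $1/2$ have intensities $2y\,dy$ and $\kappa\,dy$. The highest peak is the leftmost point. By (4.6), the first point to the right of $y$ has mean rate $m(y)$.

Given that the leftmost point is at $y$, the other points that survive have intensities $2e^{-v}x\,dx$ and $\kappa e^{-v/2}dx$ on $(y,\infty)$. Multiplying positions by $e^{-v/2}$ restores the original intensities, now on $(e^{-v/2}y,\infty)$. So the first survivor has mean rate $m(e^{-v/2}y)$. This gives both limits. Expectations converge by Proposition 2.2(b), since $\lambda^+_{u,v}\le\bar\lambda_{u+v}$. □

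We can now identify the constants in Theorem 3.1.

**Theorem 4.1.** *Define $\alpha$ and $\sigma^2$ as follows.*

(a) *In the interior case, $\alpha=\sigma^2=1$.*

(b) *In the boundary case, $\alpha=\sigma^2=1-1/d$.*

(c) *For uniform points in a planar $C^{1,1}$ domain $A=B$ and $k\ge2$, $\alpha=\sigma^2=1/2$.*

(d) *For uniform points in a planar $C^{1,1}$ domain $A=B$ and $k=1$, with $\kappa=|\partial A|/\sqrt{\pi|A|}$ and $m$ as in* (4.6),
$$\alpha=m(0),\qquad\sigma^2=m(0)+4\int_0^\infty m(y)\,\frac{m(y)-m(0)}y\,e^{-y^2-\kappa y}\,dy.$$

*In each case, $2N_n/(\log n)^2\to\alpha$ almost surely and in mean, $\operatorname{Var}N_n\sim\frac12\sigma^2(\log n)^2$, and*
$$\frac{N_n-\mathrm EN_n}{\log n}\xrightarrow{D}N(0,\sigma^2/2).$$

**Proof.** Propositions 4.1, 4.2 and 4.4, with the moment bounds of Proposition 2.2, give $\mathrm E\lambda_u\to\alpha$. So $\mathrm ES_J\sim\alpha J$. By Theorem 3.1 and (3.6), it remains to show that $J^{-1}\operatorname{Var}S_J\to\sigma^2$. Proposition 3.1 bounds $\operatorname{Cov}(\xi_j,\xi_{j+h})$ by a summable function of $h$. It therefore suffices to find the limits of these covariances as $j\to\infty$ and to sum them over $h\in\mathbb Z$.

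In cases (a)–(c), $\Lambda_j\to\alpha$ in $L^2$. The martingale (2.1) gives $\mathrm E(\xi_j-\Lambda_j)^2=\mathrm E\Lambda_j$, whence $\operatorname{Var}\xi_j\to\alpha$. For $h\ge1$ it gives $\operatorname{Cov}(\xi_j,\xi_{j+h})=\operatorname{Cov}(\xi_j,\Lambda_{j+h})\to0$.

In case (d), the Mecke formula shows that pairs of records at clock values $u$ and $u+v$ have intensity $\mathrm E[\lambda_u\lambda^+_{u,v}]$. Put
$$g(v)=\int_0^\infty\Big(2y+\frac\kappa2\Big)e^{-y^2-\kappa y}\big(m(e^{-v/2}y)-m(0)\big)\,dy\ge0.$$
By Proposition 4.4 and bounded convergence,
$$\operatorname{Cov}(\xi_j,\xi_{j+h})\to\alpha\mathbf 1_{\{h=0\}}+\int_0^1\!\!\int_h^{h+1}g(|x'-x|)\,dx'\,dx.$$
The sum over $h$ is $\alpha+2\int_0^\infty g(v)\,dv$. Substitute $x=e^{-v/2}y$ for $v$, and then integrate over $y>x$ using (4.6). The result is $\sigma^2$. □

**Remark 4.1.** The first-order limits in (a) and (b) are due to Penrose [12]. Those in (c) and (d) prove the conjecture stated after Theorem 2.3 of that paper. Since $m$ is strictly increasing, $\sigma^2>\alpha$ in (d).

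The record times turn out to be asymptotically lognormal.

**Corollary 4.1.** *In the cases of Theorem 4.1, let $\nu_\ell$ be the time of the $\ell$th record and let $n_\ell=\min\{n:\mathrm EN_n\ge\ell\}$. Then $\ell^{-1/2}\log\nu_\ell\to\sqrt{2/\alpha}$ almost surely, and*
$$\log(\nu_\ell/n_\ell)\xrightarrow{D}N\big(0,\sigma^2/(2\alpha^2)\big).$$

**Proof.** The first claim follows by evaluating the strong law at $n=\nu_\ell$. For the second, let $n=\lfloor e^xn_\ell\rfloor$. From (3.6) and $\mathrm E\lambda_u\to\alpha$, we get $\mathrm EN_n=\ell+(\alpha x+o(1))\log n$. Hence $P[\nu_\ell\le n]=P[N_n\ge\ell]\to\Phi(\sqrt2\,\alpha x/\sigma)$, where $\Phi$ is the standard normal distribution function. □

## 5. Examples

**Example 5.1** *(Disc)*. For uniform points in a disc and $k=1$, we have $\kappa=2$ and
$$\alpha=1-\tfrac12e\sqrt\pi\operatorname{erfc}(1)\approx0.621,\qquad\sigma^2\approx0.83.$$
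In general, $\alpha=1-\frac12\int_0^\infty\exp(-x-x^2/\kappa^2)\,dx$, which decreases to $1/2$ as $\kappa$ grows. By the isoperimetric inequality, the disc has asymptotically the most records among smooth planar domains.

**Example 5.2** *(Irregular sets)*. Let $A$ be any convex body, such as a polytope, and let $f$ be measurable and bounded away from $0$ and $\infty$ on $A$. Theorem 3.1 applies to every compact $B\subset A$ of positive lower box dimension. In particular, $B$ may be a curve or a fractal, or may meet only part of $\partial A$.

**Example 5.3** *(Critical densities)*. Let $d\ge3$ and let $B=A$ have a $C^{1,1}$ boundary. The positive continuous densities with $f_1=(2-2/d)f_0$ form a Baire space under the supremum norm. We claim that for a residual set of them, almost surely,
$$\liminf_n\frac{2N_n}{(\log n)^2}=1-\frac1d,\qquad\limsup_n\frac{2N_n}{(\log n)^2}=1.$$

Put $a_n(f)=2\mathrm E_fN_n/(\log n)^2$. Its limit points lie in $[1-1/d,1]$ by Proposition 4.1, and each $a_n$ is continuous in the $L^1$ norm of $f$. By (3.4), it suffices to show the following for each integer $M\ge2$ and each $\beta\in\{1-1/d,1\}$: the open set of critical $f$ with $|a_n(f)-\beta|<1/M$ for some $n\ge M$ is dense.

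Let $f$ be critical. Its minimum is attained at an interior point $x_0$, and its boundary minimum at some $x_1\in\partial A$. Choose continuous $h_0,h_1\colon A\to[0,1]$ with $h_i(x_i)=1$ and small disjoint supports. For small $\varepsilon$, the normalization of $f(1-\varepsilon h_0)$ falls in the interior case. By Theorem 4.1, it satisfies $|a_n-1|<1/M$ for some $n\ge M$.

Now multiply also by $1-\varepsilon h_1$ and normalize. This restores criticality, and preserves the inequality if the support of $h_1$ is small enough. The new density is within $O(\varepsilon)$ of $f$. Exchanging the roles of $h_0$ and $h_1$ handles $\beta=1-1/d$. So the critical case admits no general limit for $N_n/(\log n)^2$.

**Example 5.4** *(Maximal spacings)*. Let $A$ be a convex body or a $C^{1,1}$ domain, and let $f$ be positive and continuous on $A$. Require holes to be contained in $A$. Then $\theta R_n^d$ is the maximal $k$-spacing, and the conclusions of Theorem 4.1 hold with $\alpha=\sigma^2=1$.

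Three changes to the proofs are needed.

1. There is $r_0>0$ such that any ball in $A$ of radius less than $r_0$ stays in $A$ under small dilations about a suitable centre. Using that centre, Proposition 2.1 holds on $\{R_n<r_0\}$.
2. We put $H_n=\mathbb R^d$ while $R_n\ge r_0$, and take $b\ge r_0^{-d}$. By (2.2), this alters the count by at most a fixed variable with finite moments of all orders.
3. The disjoint balls in Proposition 2.2 are chosen inside $A$.

The rest of Sections 2 and 3 is unchanged. Theorem A.1 and the union bound in Proposition 4.1 give $\lambda_u\to1$ in probability, so the proof of Theorem 4.1(a) applies.

## 6. Concluding remarks

Our central limit theorems are centred at $\mathrm EN_n$. An explicit centring in Theorem 4.1(d) would require the probability that the largest hole lies on the boundary to within $o(1/\log n)$, which we have not computed. Nor have we tracked the dependence of (3.5) on $p$, so we obtain no rate of convergence. The arguments use that $k$ is fixed, and we do not know the order of the variance when $k$ grows with $n$.

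## Appendix: A strong law and two auxiliary lemmas

**Theorem A.1** (Penrose [11], Theorem 4.1 and Proposition 4.9, in the form stated in [12]). *In the settings of Section 4, $n\theta R_n^d/\log n\to L$ almost surely. The same holds in Example 5.4, with $L=1/\min_Af$.*

Since the $n$th arrival time is asymptotic to $n$, the result also holds for $R(t)$.

The following identity is familiar from proofs of the Efron–Stein inequality; see Chatterjee [4].

**Lemma A.1.** *Let $Y$ have independent coordinates $Y_1,\ldots,Y_M$, and let $Y^*$ be an independent copy. Let $Y^i$ and $Y^{[i]}$ be obtained from $Y$ by taking coordinate $i$, respectively coordinates $1,\ldots,i$, from $Y^*$. For bounded $F$ and $G$,*
$$\operatorname{Cov}(F(Y),G(Y))=\frac12\sum_{i=1}^M\mathrm E\big[(F(Y)-F(Y^i))(G(Y^{[i-1]})-G(Y^{[i]}))\big].$$

**Proof.** By telescoping, the covariance is $\sum_i\mathrm E[F(Y)(G(Y^{[i-1]})-G(Y^{[i]}))]$. Average the $i$th term with its image under the exchange of $Y_i$ and $Y_i^*$. □

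The last lemma is a case of the Poisson limit theorem for null arrays (Kallenberg [9], Chapter 16).

**Lemma A.2.** *For each $t$, let $\Xi_{t,1},\Xi_{t,2},\ldots$ be finitely many independent finite point processes on a compact metric space, with total masses $|\Xi_{t,i}|$. Suppose that $\sum_i\mathrm E\,\Xi_{t,i}$ converges weakly to a finite measure $\Lambda$, and that*
$$\max_i\mathrm E|\Xi_{t,i}|\to0,\qquad\sum_i\mathrm E\big[|\Xi_{t,i}|\mathbf 1_{\{|\Xi_{t,i}|\ge2\}}\big]\to0.$$
*Then $\sum_i\Xi_{t,i}$ converges in distribution to a Poisson process with intensity $\Lambda$.*
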